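\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\D}{\mathbf{D}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Witt}{\mathrm{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\form}[1]{\langle #1 \rangle}

\begin{document}

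\title[Image simple maps in odd dimensions]{Image simple maps of odd dimensional manifolds to the $2$--sphere and to the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Saeki proved that every closed manifold of even dimension admits stable maps into $S^2$ and into $\R^2$ which are image simple, i.e.\ injective on the singular point set. We show that this fails in every odd dimension $n \geq 3$: there is a closed oriented $n$--dimensional manifold with no image simple generic map into any orientable surface. The obstruction comes from the Witt group of a function field of characteristic two. On the other hand, every closed simply connected manifold of odd dimension $n \geq 5$ admits an image simple fold map into $S^2$ all of whose folds have the middle absolute index. It also admits a round fold map into $\R^2$, which has no folds of absolute indices $1, \ldots, k$ if the manifold is $k$--connected and $k \leq (n-3)/2$. This answers questions of Saeki.
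\end{abstract}

\maketitle

\section{Introduction}\label{section1}

The critical values of a Morse function can be made distinct by an arbitrarily small perturbation. For a generic map $f$ of a closed $n$--dimensional manifold $M$ into a surface, the singular values form curves, and their crossings survive every small perturbation. If there are no crossings, then $f$ is said to be \emph{image simple}.

Extending his work with Baykur in dimension four \cite{BS}, Saeki \cite[Theorems~4.3 and 5.1]{Sa} showed that, for $M$ connected, every map $M \to S^2$ can be deformed to a stable map with at most one cusp whose folds all have absolute index $\lfloor (n-1)/2 \rfloor$. For $n$ even, he further made this map image simple, and deduced that $M$ has an image simple generic map into $\R^2$. For $n$ odd, his method does not remove the crossings. They cannot always be removed when $n = 3$: a closed orientable $3$--manifold has an image simple fold map into a surface only if it is a graph manifold \cite{Sa96}. That argument is specific to maps whose regular fibers are unions of circles, and so the following remains.

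\begin{problem}\label{prob}
Let $n \geq 5$ be odd. Does every closed $n$--dimensional manifold admit an image simple generic map into $S^2$ or $\R^2$? When such a map exists, can the indices of its folds be controlled as well?
\end{problem}

Our first result, Theorem~\ref{thm:no}, answers the first question in the negative in all dimensions: \emph{for every odd $n \geq 3$, there is a closed connected oriented $n$--dimensional manifold which admits no image simple generic map into any orientable surface}. Here cusps, folds of all indices, and all homotopy classes are allowed. Together with \cite{Sa}, this shows that for $n \geq 2$, all closed $n$--dimensional manifolds admit image simple generic maps into $S^2$, or into $\R^2$, if and only if $n$ is even.

Our second result is that the answer is affirmative in the absence of a fundamental group. By Theorem~\ref{thm:sphere}, \emph{every closed simply connected manifold of odd dimension $n \geq 5$ admits an image simple fold map into $S^2$ with only folds of absolute index $(n-1)/2$}. This map is null-homotopic, and its singular values form parallel circles. We derive it from Theorem~\ref{thm:plane}, which provides a round fold map into $\R^2$ having, for each $i < (n-1)/2$, as many fold circles of absolute index $i$ as Smale's minimal Morse function \cite{Sm} has critical points of index $i$. In particular, for a $k$--connected manifold with $k \leq (n-3)/2$, no folds of absolute indices $1, \ldots, k$ occur. In \cite[Theorem~7.6]{Sa} such folds were eliminated for $n \geq 7$ and $k \leq (n-5)/2$, with crossings allowed. The questions whether this range can be enlarged, and whether the case $n = 5$, $k = 1$ holds, were raised in \cite[Remarks~7.8 and 7.10]{Sa}.

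Round fold maps were introduced by Kitazawa, who constructed them on bundles over spheres and on several families of simply connected manifolds, including the $5$--dimensional ones with torsion free homology (see \cite{Ki1, Ki2}). Kitazawa and Saeki \cite{KS} constructed them on all orientable graph manifolds. The number of fold circles of an image simple map is studied in \cite{KaS, SS}. We know of no earlier obstruction to the existence of image simple maps into surfaces in dimensions $n \geq 5$.

The contents are arranged as follows. In \S\ref{section2} we fix the terminology. In \S\ref{section3} we set up a version of Reidemeister torsion, taken modulo determinants of Hermitian matrices. In \S\ref{section4} we identify it with a bordism invariant, and find manifolds for which it is nonzero. In \S\ref{section5} we show that it vanishes if there is an image simple map. Sections~\ref{section6} and \ref{section7}, which do not depend on \S\S\ref{section3}--\ref{section5}, treat simply connected manifolds.

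Manifolds and maps are of class $C^\infty$. From now on, $n = 2m+1$ is odd. Numbered statements of \cite{Sa} refer to the arXiv version.

\section{Image simple maps and round fold maps}\label{section2}

Let $f : M \to \Sigma$ be a map of a closed $n$--dimensional manifold, $n \geq 3$, into a surface, and let $S(f)$ be its singular point set. A point of $S(f)$ is a \emph{fold} if $f$ is locally of the form $(s, x) \mapsto (s, q(x))$ for a nondegenerate quadratic form $q$ on $\R^{2m}$. If $q$ has index $i$, then $\min\{i, 2m-i\}$ is the \emph{absolute index}. A \emph{cusp} has the local form $(s, u, x) \mapsto (s, u^3 + su + q(x))$, with $q$ nondegenerate on $\R^{2m-1}$. The map $f$ is \emph{generic} if all its singular points are folds or cusps, and is a \emph{fold map} if they are all folds.

\begin{defn}
A generic map $f$ is \emph{image simple} if $f|_{S(f)}$ is injective. An image simple fold map into $\R^2$ (resp.\ $S^2$) is \emph{round} if $f(S(f))$ consists of concentric circles (resp.\ circles of latitude).
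\end{defn}

Let $M$ be an open book with page $P$ and monodromy $\varphi$, which is the identity near $\partial P$. Let $h : P \to [0, 1]$ be a Morse function with distinct critical values, having $\partial P = h^{-1}(1)$ as a regular level. If $h \circ \varphi = h$, then
\begin{equation}\label{eq:round}
(p, \theta) \mapsto (1 - h(p))(\cos\theta, \sin\theta)
\end{equation}
is a round fold map $M \to \R^2$ (see \cite[\S2]{SS}). A critical point of $h$ of index $i \leq m$ gives one fold circle of absolute index $i$. It is enough that $\varphi$ preserve $h$ and that $\varphi|_{\partial P}$ be isotopic to the identity, because an isotopy of a regular level extends over a collar so as to preserve the levels.

Conversely, away from the center or the poles, a round fold map is a family of Morse functions on the fibers of a bundle over $S^1$. Thus each fold circle has an \emph{index} in $\{0, \ldots, 2m\}$, measured in the inward or southward direction. The usual rearrangement of critical values applies to this family.

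\begin{lem}\label{lem:order}
A round fold map is homotopic to one which has the same number of fold circles of each index, arranged in nondecreasing order of index.
\end{lem}

\begin{proof}
Suppose that a circle of index $i$ is followed by one of index $j < i$. For a fiberwise gradient-like field, the ascending spheres of the first and the descending spheres of the second sweep out submanifolds of dimensions $2m-i$ and $j$ in the $2m$--dimensional inverse image of an intermediate circle. These are generically disjoint. The two critical values can then be interchanged in all fibers at once, as in \cite[Theorem~4.1]{M1}.
\end{proof}

\section{Modules over a skew Laurent polynomial ring}\label{section3}

In \S\S\ref{section3}--\ref{section5} the coefficients have characteristic two, so that signs play no role and every closed manifold has a fundamental class.

Let $\Bbbk$ be the algebraic closure of $\mathbb{F}_2$, and let $K = \Bbbk(x, y, x', y')$ be a rational function field. Define a $\Bbbk$--automorphism $\sigma$ of $K$ by
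$$\sigma(x) = y, \qquad \sigma(y) = (1+y)^3/x,$$
and by the same formulas for $x', y'$. This is a variant of the rank two recurrences of Fomin and Zelevinsky \cite{FZ}.

\begin{lem}\label{lem:field}
Let $a \in K \setminus \{0\}$ and $j \neq 0$. If $\sigma^j(a) = a$, then $a \in \Bbbk$. If $\sigma^j(a)/a$ is a square in $K$, then so is $a$.
\end{lem}

\begin{proof}
Set $x_i = \sigma^i(x)$, so that $x_{i-1}x_{i+1} = (1+x_i)^3$. We have
$$x_{-1}x_2^3 = (x_2 + (1+x_1)^3)^3/x_1 \in x_3 + \Bbbk[x_1, x_2].$$
This and the symmetry $i \mapsto 1-i$ show that $\Bbbk[x_{-1}, x_0, x_1, x_2]$ is invariant under $\sigma^{\pm 1}$. Its normalization defines an affine surface $Y$ on which $\sigma$ acts. For each $i$, the open set $\{x_ix_{i+1} \neq 0\}$ is a torus with coordinates $x_i, x_{i+1}$. Every closed point of $Y$ is periodic, since $Y$ and $\sigma$ are defined over a finite field.

There is no periodic irreducible curve in $Y$. Indeed, on such a curve some $x_i$ has a pole at one of the finitely many places at infinity, and a power of $\sigma$ fixes this place. The pole orders $p_i \in \Z \cup \{-\infty\}$ of the $x_i$ at this place form a periodic sequence. At its maximum we get $p_{i-1} + p_{i+1} = 3p_i > 2p_i$, which is absurd.

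Consequently, there is no periodic prime divisor in $Y \times Y$. For such a divisor would meet some $Y \times \{p\}$ or $\{p\} \times Y$ in a nonempty proper subset, and this subset would be periodic and of dimension one.

Now $K$ is the function field of $Y \times Y$. If $a$ is nonconstant and $c \in \Bbbk$ is one of its values, then $a - c$ has a nonzero divisor, so that $\sigma^j(a) \neq a$. If $\sigma^j(a)/a$ is a square, then the finite set of prime divisors on which $a$ has odd order is periodic, and hence empty. So $a$ is a square times a monomial in $x, y, x', y'$. Along the curve $\{x_1 = 1\}$ in the torus with coordinates $x_1, x_2$, the function $x$ has order $3$ and $y$ has order $0$. Therefore the exponent of $x$ is even. The other exponents are treated symmetrically.
\end{proof}

Let $\Witt(K)$ be the Witt group of nonsingular symmetric bilinear forms over $K$ \cite{MH}. It has exponent two. Alternating forms represent zero, other forms are diagonalizable, and nonzero anisotropic forms do not represent zero. If $I$ is a subspace on which a form vanishes identically, then $I^\perp/I$ has the same class as the form. The class of a degenerate form means that of its nonsingular quotient. We set
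$$\A = \Witt(K)/\{0, \form{1}\}.$$

Let $\Lambda = K[t, t^{-1}; \sigma]$, where $ta = \sigma(a)t$, with the involution $\overline{at^j} = t^{-j}a$. It is a left and right principal ideal domain, and we denote its skew field of fractions by $\D$. Modules are left modules, duals $E^* = \Hom(E, \Lambda)$ being made so by the involution. Vectors are rows, and $B^*$ is the conjugate transpose of a matrix $B$.

A finitely generated module $T$ is torsion exactly when $\dim_K T < \infty$. An \emph{invariant form} on $T$ is a symmetric $K$--bilinear form with $b(tu, tv) = \sigma b(u, v)$. If $S$ is a simple module, then $\mathrm{End}_\Lambda(S) = \Bbbk$. Indeed, this division algebra is the fixed set of a semilinear automorphism of $\mathrm{End}_K(S)$, and so is finite dimensional over the fixed field $\Bbbk$ of $\sigma$. Hence a nonzero invariant form on $S$, if there is one, is nonsingular and is unique up to a factor in $\Bbbk^\times$, which is a square. Let $\Psi(S) \in \A$ be its class, and set $\Psi(S) = 0$ if there is no such form. For a finitely generated torsion module $T$, let $\Psi(T)$ be the sum of $\Psi(S)$ over its composition factors.

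\begin{lem}\label{lem:dev}
Let $b$ be a nonsingular invariant form on $T$. Then $\Psi(T) = [b]$. If $b$ is alternating, then a simple module having a non-alternating invariant form occurs in $T$ with even multiplicity.
\end{lem}

\begin{proof}
Take a maximal submodule $I$ on which $b$ vanishes. Then $I^\perp/I$ is an orthogonal sum of simple modules, and the remaining composition factors of $T$ come in pairs $S$, $\Hom_K(S, K)$. If one member of such a pair has a nonzero invariant form, then the two are isomorphic. Both assertions follow.
\end{proof}

\begin{lem}\label{lem:herm}
If $B = B^*$ is an $r \times r$ matrix over $\Lambda$ which is invertible over $\D$, then $\Psi(\Lambda^r/\Lambda^r B) = 0$.
\end{lem}

\begin{proof}
We use an analogue of Trotter's trace \cite{Tr}. For $a \in \D$, let $\varepsilon_\pm(a)$ be the constant term of its expansion in the skew Laurent series field $\Lambda_\pm = K((t^{\pm 1}))$. The sum $\varepsilon = \varepsilon_+ + \varepsilon_-$ vanishes on $\Lambda$. It also vanishes on every $a$ with $a = \bar a$, since $\varepsilon_-(a) = \varepsilon_+(\bar a)$. Therefore $b(u, v) = \varepsilon(uB^{-1}v^*)$ is an alternating invariant form on $\Lambda^r/\Lambda^r B$. If $b(u, \cdot) = 0$, then the two expansions of $uB^{-1}$ coincide, so that $uB^{-1} \in \Lambda^r$. Thus $b$ is nonsingular, and Lemma~\ref{lem:dev} applies.
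\end{proof}

Fix a nonsingular alternating $r \times r$ matrix $J$ over $\mathbb{F}_2$, and let
$$\Gamma_r = \{gt^j \mid g \in Sp_r(K),\ j \in \Z\} = Sp_r(K) \rtimes_\sigma \Z.$$
This group acts on $\Lambda^r$ from the right and preserves the Hermitian form $uJv^*$. The next lemma is the reason why we use only $r \leq 4$.

\begin{lem}\label{lem:small}
Let $\gamma = gt^j \in \Gamma_r$ with $j \neq 0$ and $r \leq 4$. Then $\Psi(S) = 0$ for every composition factor $S$ of $T = \Lambda^r/\Lambda^r(1+\gamma)$.
\end{lem}

\begin{proof}
Everything above applies to the subring $K[t^j, t^{-j}; \sigma^j]$; let $\Psi_j$ be the corresponding function. Over this subring, $T$ is the direct sum of the spaces $K^rt^i$, $0 \leq i < |j|$, on which $t^j$ acts by $v \mapsto t^jv\gamma^{-1}$. Each of them carries the nonsingular alternating invariant form $uJv^*$.

Let $S'$ be a composition factor of one of them with a non-alternating invariant form. By Lemma~\ref{lem:dev}, $\dim_K S' \leq 2$. The square class of the determinant of its form is fixed by $\sigma^j$, and so is trivial by Lemma~\ref{lem:field}. Hence the form is $\form{1}$ or $\form{a, a}$. Thus $\Psi_j$ vanishes on all subquotients of $T$. If $S$ has a nonzero invariant form $b$, then $\Psi(S) = [b] = \Psi_j(S) = 0$ by Lemma~\ref{lem:dev}.
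\end{proof}

The function $B \mapsto \Psi(\Lambda^r/\Lambda^rB)$, on matrices over $\Lambda$ that are invertible over $\D$, takes products to sums. It therefore extends to a homomorphism $\psi : GL_r(\D) \to \A$, which is additive on block triangular matrices. Applying Lemma~\ref{lem:herm} to $BB^*$ and clearing denominators, we see that $\psi(B^*) = \psi(B)$ for all $B \in GL_r(\D)$, and that $\psi(B) = 0$ if $B = B^*$. In particular, $\Psi(\Ext^1(T, \Lambda)) = \Psi(T)$.

Let $E$ and $E'$ be finitely generated modules with a sesquilinear pairing $E \times E' \to \D$ which is \emph{nondegenerate}, i.e.\ nonsingular after tensoring with $\D$. Choose maximal linearly independent systems $e = (e_i)$ in $E$ and $e' = (e'_j)$ in $E'$, and set
$$\delta(E, E') = \psi\bigl((\form{e_i, e'_j})_{i,j}\bigr) + \Psi(E/\Lambda e) + \Psi(E'/\Lambda e').$$
This is unchanged when $e$ or $e'$ is replaced by a system spanning a smaller submodule, and hence is independent of the choices. It has the following properties.
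\begin{itemize}
\item[(a)] It is unchanged when the pairing is replaced by its conjugate transpose. For a Hermitian form on $E$, we have $\delta(E, E) = 0$.
\item[(b)] If $E_0 \subset E$ and $E'_0 \subset E'$ are orthogonal and the induced pairings are nondegenerate, then $\delta(E, E') = \delta(E_0, E'/E'_0) + \delta(E/E_0, E'_0)$.
\item[(c)] If the pairing takes values in $\Lambda$, then
$$\delta(E, E') = \Psi(\tors E) + \Psi(\tors E') + \Psi(\coker(E \to E'^*)).$$
\item[(d)] Let $C$ and $C'$ be bounded complexes of finitely generated free modules. If the cone of a chain map $C \to C'^*[-n]$ has torsion total cohomology $T$, then $\Psi(T) = \sum_i \delta(H^i(C), H^{n-i}(C'))$.
\end{itemize}
Here (a) follows from the properties of $\psi$, (b) by choosing systems for which the matrix is block triangular, and (c) by choosing bases modulo torsion. Property (d) follows from (c) and the universal coefficient theorem.

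For a finitely generated graded module $E$ with a nondegenerate Hermitian pairing of odd degree $n$, define
$$\tau(E) = \sum_{i < n/2} \delta(E^i, E^{n-i}) \in \A.$$

\begin{lem}\label{lem:ss}
Let $(E_s, d_s)$, $s \geq 1$, be the spectral sequence of a finitely filtered complex with cohomology $H$. Suppose that it carries Hermitian pairings of odd total degree between opposite filtration degrees, satisfying $\form{d_su, v} = \form{u, d_sv}$, each induced by the preceding one and converging to a Hermitian pairing on $H$. If $E_1$ is finitely generated and its pairing is nondegenerate, then $\tau(H) = \tau(E_1)$.
\end{lem}

\begin{proof}
Let $B \subset Z \subset E_s$ be the boundaries and the cycles. Over $\D$ we have $Z = B^\perp$, so that the pairing on $E_{s+1}$ is again nondegenerate. By (a) and (b),
$$\tau(E_s) = \tau(E_{s+1}) + \delta(B, E_s/Z).$$
Under the isomorphism $d_s : E_s/Z \to B$, the last pairing becomes the Hermitian form $\form{d_su, v}$. So the last term vanishes by (a). Finally, $\tau(E_\infty) = \tau(H)$ by (b).
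\end{proof}

\section{A bordism invariant}\label{section4}

Let $M$ be a closed manifold of dimension $n = 2m+1 \geq 1$ with a map $\rho : M \to B\Gamma_r$. This determines a local system $\cV$ with fiber $\Lambda^r$ and a nonsingular Hermitian form. It also determines an infinite cyclic cover $\widetilde M$, with a local system $V$ of symplectic $K$--vector spaces formed by the homogeneous parts $K^rt^i$. We have $H^*(M; \cV) = H^*_c(\widetilde M; V)$, where $t$ acts by a semilinear lift of a covering transformation. Let $N$ be a regular fiber of the associated map $M \to S^1$, lifted to $\widetilde M$.

\begin{defn}
We denote by $w(M, \rho) \in \A$ the class of the cup product form on $H^m(N; V)$.
\end{defn}

The form of a boundary is metabolic, so that $w$ is an invariant of unoriented bordism over $B\Gamma_r$. If $X$ is closed and of even dimension, then its intersection form over $\mathbb{F}_2$ has Witt class $\chi(X)\form{1}$, and the K\"unneth formula gives
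\begin{equation}\label{eq:prod}
w(M \times X, \rho \circ pr_1) = \chi(X)\, w(M, \rho).
\end{equation}

The following lemma adapts Milnor's duality for infinite cyclic covers \cite{M2} and Novikov's argument on signatures of hypersurfaces. For a related instance of a torsion which is a bordism invariant, see \cite{AV}.

\begin{lem}\label{lem:w}
We have $w(M, \rho) = \Psi(\tors H^{m+1}(M; \cV)) = \tau(H^*(M; \cV))$.
\end{lem}

\begin{proof}
By Poincar\'e duality, the cup product pairing on $H^* = H^*(M; \cV)$ is unimodular modulo torsion, and $\tors H^i \cong \Ext^1(H^{n+1-i}, \Lambda)$. So $\tau(H^*) = \sum_i \Psi(\tors H^i)$ by (c), and the terms with $i \neq m+1$ cancel in pairs.

Let $\widehat\Lambda$ be the bimodule of series infinite in both directions. The sequence $0 \to \Lambda \to \Lambda_+ \oplus \Lambda_- \to \widehat\Lambda \to 0$ has a connecting map
$$\partial : H^m(\widetilde M; V) \to H^{m+1}_c(\widetilde M; V),$$
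which is the product with the class dual to $N$. Its image is $\tors H^{m+1}$, since $\Lambda_\pm$ are skew fields containing $\D$. The form $b(u, v) = \form{u \smile v, [N]}$ on $H^m(\widetilde M; V)$ has radical $\ker\partial$ by Poincar\'e duality, and is invariant because $N$ is homologous to its translates. Hence $\Psi(\tors H^{m+1}) = [b]$ by Lemma~\ref{lem:dev}.

Let $\widetilde M_\pm$ be the two sides of $N$, and let $I_\pm \subset H^m(N; V)$ be the images of $H^m_c(\widetilde M_\pm; V)$. The form vanishes on each $I_\pm$, and $I_\pm^\perp$ is the image of $H^m(\widetilde M_\pm; V)$. By the Mayer--Vietoris sequence, $[b]$ is the class of the subspace $(I_+ + I_-)^\perp$. The classes of a subspace and of its orthogonal complement add up to the class of the whole space. As the form on $I_+ + I_-$ is alternating, we get $[b] = w(M, \rho)$.
\end{proof}

We next construct examples, by means of Meyer's cocycle \cite{Me} with values in $\Witt(K)$. Relations between such cocycles and symbols are known; compare \cite{Ne}. We give the computation in characteristic two.

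\begin{lem}\label{lem:surface}
There is a $\sigma$--invariant class in $H_2(SL_2(K); \Z) = \Omega_2(BSL_2(K))$ which is represented by a surface whose intersection form with coefficients in $K^2$ has Witt class $\omega = \form{1, x, y, xy}$.
\end{lem}

\begin{proof}
Set $G = SL_2(K)$, and let $e_\pm(a)$ be the upper and lower elementary matrices. We recall the following from the work of Steinberg, Moore and Matsumoto (see \cite[\S7]{St}, \cite{Ma}). The universal central extension of $G$ is generated by lifts $\tilde e_\pm(a)$, which are additive in $a$ and are equivariant under conjugation by diagonal matrices. If we put
$$\tilde s(a) = \tilde e_+(a)\tilde e_-(-a^{-1})\tilde e_+(a), \quad \tilde d(a) = \tilde s(a)\tilde s(-1), \quad c(a, b) = \tilde d(a)\tilde d(b)\tilde d(ab)^{-1},$$
then $c(a, b) \in H_2(G; \Z)$ and $c(a, b) = c(b^{-1}, a)$, and $c(a, b) = c(a, (1-a)b)$ for $a \neq 1$. Therefore
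$$\sigma c(x, y) = c(y, (1+y)^3x^{-1}) = c(y, x^{-1}) = c(x, y).$$
We show that $c(x, y)$ has Witt class $\omega$.

Let $\mu(g, g') \in \Witt(K)$ be the class of the intersection form of a pair of pants with boundary holonomies $g$, $g'$, $(gg')^{-1}$. By Novikov additivity, $\mu$ is a normalized cocycle with $\mu(g, g^{-1}) = 0$, and its value on a closed surface is the Witt class of that surface. Let $G \times \Witt(K)$ be the central extension defined by $\mu$. A half twist gives $\mu(g, g') = \mu(gg'g^{-1}, g)$, so that $g \mapsto (g, 0)$ commutes with conjugation. We need three values of $\mu$.

First, $\mu(g, g') = 0$ for diagonal $g, g'$, since the form is then alternating. Next, suppose that two of the holonomies are transvections $g, g'$. Retract the pants onto two loops joined by an arc. A cycle is given by vectors $u, v$ on the loops with $(g+1)u = (g'+1)v$, this common value being carried by the arc. If it is zero, then the cycle comes from the boundary. Hence $\mu = 0$ when the two transvections have distinct axes. Finally, for $g = e_+(a)$ and $g' = e_+(b)$ with $ab \neq 0$, the cycles modulo those just mentioned are spanned by $(u, v) = (bv_2, av_2)$, where $v_1, v_2$ is the standard basis of column vectors. The arc carries $abv_1$. The arc of a parallel copy with smaller loops crosses each of the original loops once, so the self-intersection is $ab^2 + a^2b$. Thus $\mu(e_+(a), e_+(b)) = \form{ab(a+b)}$, where $\form{0} = 0$.

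Since $\form{a} + \form{b} = \form{a+b} + \form{ab(a+b)}$, the lifts $(e_\pm(a), \form{a})$ are additive and equivariant. Such lifts are unique: the difference $\eta : K \to \Witt(K)$ of two of them satisfies $\eta(a) = \eta((1+\lambda)^2a) = \eta(a) + \eta(\lambda^2a) = 0$ for $\lambda \neq 0, 1$. They are therefore the images of $\tilde e_\pm(a)$. The matrix underlying $\tilde s(a)$ is $\left(\begin{smallmatrix} 0 & a \\ a^{-1} & 0 \end{smallmatrix}\right)$, a transvection with axis $av_1 + v_2$. By the vanishing statements above, the second coordinates of the images of $\tilde s(a)$, $\tilde d(a)$ and $c(x, y)$ are $\form{a}$, $\form{1, a}$ and $\omega$, respectively. This completes the proof.
\end{proof}

\begin{lem}\label{lem:ex}
For each odd $n \geq 3$, there is a closed connected oriented $n$--dimensional manifold $M_n$ with a map $\rho : M_n \to B\Gamma_r$, $r \leq 4$, such that $w(M_n, \rho) \neq 0$.
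\end{lem}

\begin{proof}
For a group $G$ with an automorphism $\sigma$, we have the Wang sequence
$$\Omega_{q+1}(B(G \rtimes \Z)) \longrightarrow \Omega_q(BG) \xrightarrow{1 - \sigma_*} \Omega_q(BG),$$
whose first map takes $M$ to $N$. So Lemma~\ref{lem:surface} gives $M_3$, with $r = 2$ and $w = \omega$. Similarly, the product $c(x, y) \times c(x', y')$ is an invariant class in $\Omega_4(BSL_2(K) \times BSL_2(K))$. The tensor product form on $K^2 \otimes K^2$ is alternating, and we obtain $M_5$, with $r = 4$ and $w = \omega \otimes \form{1, x', y', x'y'}$. We make both manifolds connected by taking connected sums.

The diagonal entries of each of these two forms are linearly independent over the subfield of squares. Hence the forms are anisotropic. As their ranks are even, they are nonzero in $\A$. By (\ref{eq:prod}), products of $M_3$ and $M_5$ with $\CP^{2j}$ cover the remaining dimensions.
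\end{proof}

\section{Non-existence of image simple maps}\label{section5}

The goal of this section is the following.

\begin{thm}\label{thm:no}
For every odd $n \geq 3$, there is a closed connected oriented $n$--dimensional manifold which admits no image simple generic map into any orientable surface. The same is true of its connected sum with any closed connected $n$--dimensional manifold.
\end{thm}

By Lemma~\ref{lem:ex} and the bordism invariance of $w$, it suffices to prove the next statement.

\begin{thm}\label{thm:obs}
If a closed manifold $M$ of dimension $n = 2m+1 \geq 3$ admits an image simple generic map $f$ into an orientable surface $\Sigma$, then $w(M, \rho) = 0$ for every $\rho : M \to B\Gamma_r$ with $r \leq 4$.
\end{thm}

We will express $w(M, \rho)$ as a sum of contributions of the fold circles. The following lemma shows that each of them is zero.

\begin{lem}\label{lem:circle}
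Let $\cK$ be a subquotient of the local system on $S^1$ with fiber $\Lambda^r$ and monodromy $\gamma = gt^j \in \Gamma_r$, $r \leq 4$. Suppose that $\cK$ carries a flat nondegenerate Hermitian form. Then $\delta(H^0(S^1; \cK), H^1(S^1; \cK)) = 0$.
\end{lem}

\begin{proof}
For a torsion local system, $\Psi(H^*(S^1; \cdot))$ vanishes, since $\chi(S^1) = 0$. So the quantity in question is unchanged under a map of local systems which is an isometry over $\D$. We may thus assume that the fiber of $\cK$ is $E/E'$, where $E' \subset E \subset \Lambda^r$ are invariant and saturated. Set $\nu = 1 + \gamma$.

If $j \neq 0$, then $\nu$ is invertible over $\D$, and hence injective on $E'$, $E/E'$ and $\Lambda^r/E$. So $H^0 = 0$, and by the snake lemma $H^1$ is a subquotient of $\Lambda^r/\Lambda^r\nu$. Lemma~\ref{lem:small} gives the result.

If $j = 0$, then the Fitting decomposition of $K^r$ splits $\Lambda^r$ into summands on which $\nu$ is invertible and nilpotent. Saturated invariant submodules split accordingly, and so does $\cK$. The invertible part of $\cK$ is acyclic, again by the snake lemma. So we may assume that $\nu$ is nilpotent on $\cK$. Its adjoint is $\gamma^{-1}\nu$, whence $(\ker\nu^i)^\perp = \mathrm{im}\,\nu^i$ over $\D$. The weight filtration of $\nu$ is therefore self-dual. Intersecting it with $\cK$, we get a filtration such that $\mathrm{gr}\,\cK$ is a constant system with a nondegenerate Hermitian form. By Lemma~\ref{lem:ss}, our quantity equals $\delta(\mathrm{gr}\,\cK, \mathrm{gr}\,\cK)$, which is zero by (a).
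\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:obs}}]
Since $f(M)$ is compact, we may assume that $\Sigma$ is closed, and also that it is connected. Cohomology of subsets of $M$ is taken with coefficients in $\cV$. Let $\cF$ be the direct image under $f$ of the complex of sheaves of singular cochains with these coefficients, and let $\cR^q$ be its cohomology sheaves. They are locally constant on the strata of $\Sigma$, namely the regions of regular values, the fold arcs and circles, and the cusp values. For $z \in \Sigma$, we write $O$ for a small open disk around $z$ and set $X = f^{-1}(O)$, so that $\cR^q_z = H^q(X)$. Let $\cK \subset \cR^m$ be the subsheaf of sections supported in $f(S(f))$.

\smallskip
\emph{Step 1. Local structure.} Let $z$ be a fold value. As $f$ is image simple, the inverse image of a short transverse arc is a cobordism $W$ with a single handle, between regular fibers $F_0$ and $F_1$. We have
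$$\cK_z = \ker(H^m(W) \to H^m(F_0) \oplus H^m(F_1)).$$
This is a subquotient of $H^m(W, F_0)$, which is either zero or the fiber of $\cV$ at the fold point. So along a fold circle without cusps, $\cK$ is a subquotient of the restriction of $\cV$ to that circle.

Let $z$ be a cusp value, and let $F$ and $F'$ be the fibers outside and inside the cusp. An arc crossing both branches gives two elementary cobordisms with $W_1 \cup_{F'} W_2 \cong F \times [0, 1] \simeq X$. Hence
\begin{equation}\label{eq:cusp}
H^q(W_i) = H^q(X) \oplus H^q(W_i, F),
\end{equation}
where the second summand is free. By the Mayer--Vietoris sequence, $H^q(F') = H^q(X) \oplus H^q(W_1, F) \oplus H^q(W_2, F)$. Thus $\cR^q|_O$ is the sum of a constant sheaf and two sheaves, each of which is constant on the union of the inner sector with one open branch and is zero elsewhere. The latter two have no compactly supported cohomology. Also $\cK|_O = 0$, so that $\cK$ is supported on the fold circles without cusps.

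These descriptions show that for every $z \in \Sigma$,
\begin{equation}\label{eq:van}
H^0_c(O; \cR^{m+1}) = H^2_c(O; \cK) = 0, \qquad H^p_c(O; \cR^m/\cK) = 0 \quad (p \leq 1).
\end{equation}

\smallskip
\emph{Step 2. A self-dual filtration.} Let $\cU \subset \cF$ consist of the cochains of degree $< m-1$ and the cocycles of degree $m-1$. Let $\cU' \supset \cU$ consist of the cochains of degree $< m$ and the $m$--cocycles whose classes lie in $\cK$. Then $\cU'/\cU \simeq \cK[-m]$.

Set $d = 2m-1$, and let $\mathcal{I}$ be an injective resolution of the constant sheaf $\Lambda$ on $\Sigma$, as a sheaf of bimodules with involution. The fibers of $f$ have no cohomology above degree $d$. The cup product, followed by integration over the fibers, gives a pairing $\cF \times \cF \to \mathcal{I}[-d]$, which induces the Poincar\'e pairing of $M$. It is Hermitian up to the homotopy given by the $\smile_1$--product.

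Both the pairing and the homotopy vanish on $\cU \times \cU'$ and $\cU' \times \cU$. For reasons of degree, we only need to consider the cup product of an $(m-1)$--cocycle with an $m$--cocycle of $\cU'$. Its image is a locally constant function which is zero at the regular values, and hence is zero.

Consequently, the hypercohomology spectral sequence of $\cU \subset \cU' \subset \cF$ has pairings as in Lemma~\ref{lem:ss}. In its first term
$$E_1 = H^*(\Sigma; \cU) \oplus H^{*-m}(\Sigma; \cK) \oplus H^*(\Sigma; \cF/\cU'),$$
the outer summands are paired with each other and the middle one with itself. We now check nondegeneracy and compute $\tau(E_1)$.

\smallskip
\emph{Step 3. The outer summands.} Write $\mathcal{G}^* = R\mathcal{H}om(\mathcal{G}, \Lambda)[-d]$. By Verdier duality, the derived sections of $\mathcal{G}^*$ over an open set are dual, in degree $n$, to the compactly supported derived sections of $\mathcal{G}$. Let $\cT$ be the cone of $\cU \to (\cF/\cU')^*$.

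The module $H^q(O; \cU)$ is $H^q(X)$ for $q < m$, and is zero otherwise. By (\ref{eq:van}), $H^q_c(O; \cF/\cU') = 0$ for $q \leq m+1$ and $H^q_c(O; \cU') = 0$ for $q \geq m+2$. So $H^{n-q}_c(O; \cF/\cU')$ is $H^{n-q}_c(X)$ for $q < m$, and is zero otherwise. By Poincar\'e duality for $X$, the stalk $\cT_z$ has torsion cohomology, and (c) and (d) give
$$\Psi(H^*(\cT_z)) = \sum_{q=0}^{m-1} \bigl(\Psi(\tors H^q(X)) + \Psi(\tors H^{q+1}(X))\bigr) = \Psi(\tors H^m(X)).$$

At a regular value with fiber $F$, this equals $w(F, \rho|_F)$ by Lemma~\ref{lem:w}. All regular fibers are bordant in $M$, so this is a constant $w_0$. By (\ref{eq:cusp}), we get the same value at the cusp values and on the adjacent arcs. The remaining strata are circles, which have Euler characteristic zero. The outer summands are therefore paired nondegenerately, and (d) and the additivity of $\Psi$ over a cell decomposition of $\Sigma$ show that their contribution to $\tau(E_1)$ is
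$$\Psi(H^*(\Sigma; \cT)) = \chi(\Sigma)\, w_0 = 0.$$

\smallskip
\emph{Step 4. The middle summand.} The map $\cF \to \cF^*$ is a quasi-isomorphism by Poincar\'e duality, and over $\D$ so are the maps on the two outer graded pieces, by Step~3. Hence so is $\cK[-m] \to (\cK[-m])^*$ over $\D$. Since $\cK$ is a local system on a union of circles in $\Sigma$, this map amounts to a flat nondegenerate Hermitian form on $\cK$, and the pairing on $H^*(\Sigma; \cK)$ is the resulting cup product on these circles. By Step~1 and Lemma~\ref{lem:circle}, its contribution is zero.

Now Lemmas~\ref{lem:w} and \ref{lem:ss} give $w(M, \rho) = \tau(H^*(M)) = \tau(E_1) = 0$. This completes the proof.
\end{proof}

For products with the manifold $M_3$ of Lemma~\ref{lem:ex}, the obstruction is the only one.

\begin{cor}
Let $X$ be a closed connected manifold of positive even dimension. Then $M_3 \times X$ admits an image simple generic map into $\R^2$ if and only if $\chi(X)$ is even.
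\end{cor}

\begin{proof}
Necessity follows from (\ref{eq:prod}) and Theorem~\ref{thm:obs}. Conversely, $X$ has an image simple generic map into $\R^2$ with at most one cusp by \cite[\S5]{Sa}. If $\chi(X)$ is even, it has none, by Thom's congruence for the number of cusps. Compose it with the projection $M_3 \times X \to X$. Near each fold circle, add to the normal coordinate in the target a small multiple of a Morse function on $M_3$ with distinct critical values, multiplied by a cut-off function on $X$. The result is an image simple fold map.
\end{proof}

\begin{rk}
The target must be orientable in Theorem~\ref{thm:obs}, as the submersion $M_3 \times \R P^2 \to \R P^2$ shows.
\end{rk}

\section{Maps of simply connected manifolds into $\R^2$}\label{section6}

Homology now has integer coefficients. Let $b_i$ be the rank of $H_i(M)$ and $t_i$ the minimal number of generators of its torsion subgroup, and set $c_i(M) = b_i + t_i + t_{i-1}$. Smale \cite{Sm} proved that a closed simply connected manifold $M$ of dimension at least $6$ has a handle decomposition with exactly $c_i(M)$ handles of each index $i$.

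\begin{thm}\label{thm:plane}
Let $M$ be a closed simply connected manifold of dimension $n = 2m+1 \geq 5$. Then there is a round fold map $M \to \R^2$ with exactly $c_i(M)$ fold circles of absolute index $i$ for each $i < m$. In particular, if $M$ is $k$--connected with $1 \leq k \leq (n-3)/2$, then this map has no folds of absolute index $i$ with $1 \leq i \leq k$.
\end{thm}

\begin{rk}
For larger $k$, the manifold is a homotopy sphere, and it is known to have a round fold map into $\R^2$ whose singular point set is one circle of absolute index $0$ (see \cite{Sa93, Ki1}). Thus no restriction on $k$ remains.
\end{rk}

For $n \geq 7$, we refine Winkelnkemper's construction of open books \cite{Wi} so as to control the eigenvalues of the monodromy.

Fix $\epsilon = \pm 1$. As in surgery theory, a \emph{formation} $(H; L_0, L_1)$ is a unimodular $\epsilon$--symmetric lattice $H$ with two sublattices satisfying $L_j = L_j^\perp$. The \emph{trivial} formation has a basis $e_0, e_1$ with $e_0 \cdot e_1 = 1$ and $L_j = \Z e_j$. If $Q$ is a common complement of $L_0$ and $L_1$, then so is $Q^\perp$, and the projections $p_j : Q \to Q^\perp$ along $L_j$ are isomorphisms. We call $p_1^{-1}p_0$ the \emph{monodromy} of $Q$.

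\begin{lem}\label{lem:formation}
After adding trivial formations, every formation has a common complement whose monodromy has no eigenvalues other than $\pm 1$.
\end{lem}

\begin{proof}
Call a formation \emph{good} if it satisfies the conclusion. Formations with $L_0 = L_1$, formations of rank two with a common complement, and sums of good formations are good.

Let $v \in H$ and $a = \pm 1$ satisfy $v \cdot v + (1+\epsilon)a = 0$, and consider the isometry $s(u) = u + a(u \cdot v)v$. We claim that if $(H; sL_0, L_1)$ is good, then so is $(H; L_0, L_1)$. After adding trivial formations, we may assume that the former has a common complement $Q'$ as required. Add one more trivial formation to the latter, and set $q = e_0 + ae_1 + v$. Then $q \cdot q = 0$ and $e_j \cdot q = \pm 1$. The map $u + be_0 + ce_1 \mapsto u - bv$ induces an isometry $q^\perp/\Z q \to H$. It takes $(L_j \oplus \Z e_j) \cap q^\perp$ isomorphically onto $sL_0$ for $j = 0$, and onto $L_1$ for $j = 1$. So the inverse image $Q \subset q^\perp$ of $Q'$ is a common complement of the $L_j \oplus \Z e_j$. Its monodromy fixes $q \in Q \cap Q^\perp$ and induces the monodromy of $Q'$ on the quotient. This proves the claim.

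If $\epsilon = -1$, then the maps $s$ are the transvections. They generate the symplectic group over $\Z$, which is transitive on Lagrangian summands, and we are reduced to the case $L_0 = L_1$.

For $\epsilon = 1$, we use induction on the rank. If $L_0 \cap L_1$ contains a primitive vector $u$, choose $u'$ with $u \cdot u' = 1$. The span of $u, u'$ splits off as a good formation, and we are done. So assume that $L_0 \cap L_1 = 0$. If $H$ has rank two, then it is the hyperbolic plane or $\form{1} \oplus \form{-1}$, and its two isotropic lines have a common complement. Otherwise, take $u_1, u_2 \in H$ which form part of a basis of $H/L_0$. One of $u_1, u_2, u_1 + u_2$ has even square, and adding to it a suitable vector of $L_0$ we get $v$ with $v \cdot v = 2$. The reflection $s$ interchanges the two families of Lagrangian subspaces of $H \otimes \mathbb{Q}$. Hence $sL_0 \cap L_1$ has odd rank, and the claim reduces us to the first case.
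\end{proof}

\begin{lem}\label{lem:book}
If $n \geq 7$, then $M$ has an open book structure $(P, \varphi)$ such that $P$ has $c_i(M)$ handles of each index $i < m$ and none of index $> m$, the inclusion $P \to M$ is $m$--connected, and all eigenvalues of $\varphi_*$ on $H_m(P)$ are $\pm 1$.
\end{lem}

\begin{proof}
Split a handle decomposition of $M$ as $M = X_0 \cup_N X_1$, where each $X_j$ is a handlebody with handles of indices $\leq m$. The inclusions $N \to X_j \to M$ are $m$--connected. The lattice $H = H_m(N)/\tors$, with the kernels $L_j$ of the surjections onto the free groups $H_m(X_j)$, is a formation. Introducing a canceling pair of handles of indices $m$ and $m+1$ adds a trivial formation. So we may assume that there is a $Q$ as in Lemma~\ref{lem:formation}, and we lift it to $H_m(N)$.

Take Smale's handle decomposition of $N$, and let $P_0$ be the union of its handles of indices $< m$. Note that $c_i(N) = c_i(M)$ for $i < m$. The group $Z = \ker(H_{m-1}(P_0) \to H_{m-1}(N))$ is free, so that $H_m(N, P_0) \cong H_m(N) \oplus Z$. By the five lemma, $Q \oplus Z$ maps isomorphically onto $H_m(X_j, P_0)$ for both $j$, and these pairs have no other homology. It follows that a lift of $Q \oplus Z$ to the free group on the $m$--handles of $N$ is a direct summand. After handle slides \cite[Theorem~7.6]{M1}, it is spanned by some of the $m$--handles. Let $P$ be the union of $P_0$ with these handles, and set $P' = N \setminus \Int P$.

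As $m \geq 3$, the manifolds $P$, $P'$ and $X_j$ are simply connected. We have $H_*(X_j, P) = 0$, and $H_*(X_j, P') = 0$ by duality. By the relative $h$--cobordism theorem, each $X_j$ is a product between $P$ and $P'$, pinched along $\partial P$. So $M$ is an open book with page $P$. The image of $H_m(P')$ in $H$ lies in $Q^\perp$ and is a complement of $L_0$, and so it equals $Q^\perp$. Hence $\varphi_*$ on $H_m(P) = Q$ is the monodromy of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:plane}} for $n \geq 7$]
By (\ref{eq:round}), it suffices to deform the monodromy $\varphi$ of Lemma~\ref{lem:book}, by an isotopy relative to $\partial P$, so that it preserves a Morse function with distinct critical values and the given numbers of handles. We push $P_0$ into $\Int P$.

First we make $\varphi$ the identity on $P_0$. Turning the page once around the binding gives a homotopy between the bundle maps $TP_0 \oplus \R \to TM$ induced by the inclusion and by $\varphi$. The inclusion of the frame bundle of $P$ into that of $M$ is $m$--connected, and $P_0$ has a spine of dimension $\leq m-1$. So the two bundle maps $TP_0 \to TP$ are homotopic. By the classification of submersions of open manifolds \cite{Ph}, $\varphi|_{P_0}$ is regularly homotopic in $P$ to the inclusion. Since $2(m-1) + 1 < 2m$, a generic regular homotopy is an isotopy near the spine. Shrinking $P_0$ toward the spine and extending the isotopy, we get $\varphi|_{P_0} = \mathrm{id}$.

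Now $H_m(P, P_0)$ is an extension of a subgroup of $H_{m-1}(P_0)$ by $H_m(P)$, so the eigenvalues of $\varphi_*$ on it are $\pm 1$. Thus $\varphi_*$ is triangular in some integral basis. By handle slides, we realize this basis by disjoint $m$--handles with cores $\Delta_1, \ldots, \Delta_l$, so that
\begin{equation}\label{eq:tri}
\varphi_*[\Delta_i] \equiv \pm[\Delta_i] \mod [\Delta_1], \ldots, [\Delta_{i-1}].
\end{equation}
Let $P_i \subset \Int P$ be the union of $P_{i-1}$, a collar, and the $i$--th handle. All $\partial P_i$ are simply connected. Suppose inductively that $\varphi$ preserves $P_{i-1}$ and a Morse function on it with distinct critical values which corresponds to its handles. This property is retained if we change $\varphi$ by an isotopy of $U = P \setminus \Int P_{i-1}$, extended over a collar in $P_{i-1}$ so as to preserve the levels.

Extend $\Delta_i$ down to $\partial P_{i-1}$, and the cocores of the handles of $U$ up to $\partial P$. By (\ref{eq:tri}) and the Whitney trick, we may assume that $\varphi(\Delta_i)$ meets the $i$--th cocore transversely in one point and misses the others. We may also assume that, near the center of $\Delta_i$, the map $\varphi|_{\Delta_i}$ is an orthogonal map of $\Delta_i$. The complement in $U$ of thin neighborhoods of the cocores is a product $\partial P_{i-1} \times [0, 1]$. In it, the rest of $\varphi(\Delta_i)$ is a concordance of $S^{m-1}$ of codimension $m \geq 3$. By Hudson's theorem \cite{Hu}, such a concordance is ambient isotopic to the product one, keeping the upper end fixed. So we can make $\varphi$ map $\Delta_i$ to itself orthogonally. By the uniqueness of collars and tubular neighborhoods, and the contractibility of $\Delta_i$, we can further make $\varphi$ a product on a collar of $\partial P_{i-1}$ and a constant element of $O(m) \times O(m)$ on the handle. Then $\varphi$ preserves $P_i$ and the standard Morse function on the new elementary cobordism.

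Finally, $\varphi$ restricts to a pseudo-isotopy on $P \setminus \Int P_l \cong \partial P \times [0, 1]$. Since $\partial P$ is simply connected and of dimension at least $5$, its group of pseudo-isotopies is connected by Cerf's theorem \cite{Ce}. So we can make $\varphi$ preserve the levels here too. This completes the proof for $n \geq 7$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:plane}} for $n = 5$]
We need a round fold map with one circle of index $0$ and with all the others of index $2$. By Barden \cite{Ba}, $M$ is determined by $H_2(M)$ and $w_2 : H_2(M) \to \Z/2$. Moreover, it is $S^5$ or a connected sum of spin manifolds with $H_2 \cong \Z$ or $(\Z/l)^2$, and of non-spin manifolds with $H_2 \cong \Z$, $\Z/2$ or $(\Z/2l)^2$.

We realize these summands by open books $(P, \varphi)$, where $\varphi$ preserves a Morse function with one minimum and with the other critical points of index $2$. Such an open book is simply connected, and its second homology is the cokernel of the variation $\mathrm{var} : H_2(P, \partial P) \to H_2(P)$, $[c] \mapsto [\varphi(c) - c]$. It is spin exactly when $P$ is.

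(1) The pages $D^4$, $S^2 \times D^2$ and $\CP^2 \setminus \Int D^4$, with $\varphi = \mathrm{id}$, give $S^5$ and the two manifolds with $H_2 \cong \Z$. Complex conjugation preserves the standard Morse function on $\CP^2 \setminus \Int D^4$, and is a rotation on the boundary. It gives $H_2 \cong \Z/2$.

(2) Let $P$ be obtained from $D^4$ by attaching $2$--handles along the Whitehead link with zero framings. Its intersection form is zero, and $\partial P$ is a principal circle bundle over the torus with Euler number $\pm 1$. Let $\varphi$ perform $l$ full turns of the circle action along a collar. Sweeping out by the action gives an isomorphism $H_1(\partial P) \to H_2(\partial P)$, by the Gysin sequence. As $H_2(P, \partial P) \cong H_1(\partial P)$ and $H_2(\partial P) \cong H_2(P)$, the variation is $l$ times an isomorphism. This gives the spin manifold with $H_2 \cong (\Z/l)^2$.

(3) Let $P$ be obtained from $S^2 \times D^2$ by attaching a $2$--handle with framing $1$ along the equator of a sphere $S^2 \times \{p\} \subset S^2 \times S^1$. Let $u$ be the class of the core capped off by the northern hemisphere, and $v$ the class of the sphere. Then $u \cdot u = 1$, $u \cdot v = v \cdot v = 0$, and $\partial P \cong S^2 \times S^1$. Take an isotopy of $S^2 \times S^1$ whose final map takes the northern hemisphere to the southern one and fixes the equator. This map preserves the framing, so we can adjust it to be the identity on the attaching region. Performing the isotopy along a collar and extending by the identity over the handle, we get a level preserving diffeomorphism of $P$ with $u \mapsto u + v$ and $v \mapsto v$, for a suitable orientation of $v$.

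This diffeomorphism acts trivially on $H_*(\partial P)$. By Gluck's computation of the diffeotopy group of $S^2 \times S^1$ \cite{Gl}, its square is isotopic to the identity on $\partial P$. So its $2l$--th power gives a monodromy $\varphi$. In the dual basis, $\mathrm{var}(u^*) = 2lv$. The invariance of intersection numbers gives
$$\mathrm{var}(c) \cdot c' + c \cdot \mathrm{var}(c') + \mathrm{var}(c) \cdot \mathrm{var}(c') = 0,$$
which forces $\mathrm{var}(v^*) = -2lu - 2l^2v$. The cokernel is $(\Z/2l)^2$, and the manifold is not spin.

It remains to treat connected sums. The boundary connected sum of two such pages, with the $1$--handle attached last, gives a round fold map of the connected sum. By Lemma~\ref{lem:order}, we can move the two circles of index $0$ and the circle of index $1$ to the outermost positions. The part of the manifold containing them is a fiberwise boundary sum, along sections, of two linear $D^4$--bundles over $S^1$. It is again a linear $D^4$--bundle, so we can replace the three circles by a single circle of index $0$. Repeating this for each summand completes the proof.
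\end{proof}

\section{Maps of simply connected manifolds into $S^2$}\label{section7}

\begin{thm}\label{thm:sphere}
Let $M$ be a closed simply connected manifold of odd dimension $n \geq 5$. Then every null-homotopic map $M \to S^2$ is homotopic to a round, and hence image simple, fold map with only folds of absolute index $(n-1)/2$.
\end{thm}

A round fold map into $\R^2$ can be regarded as a null-homotopic round fold map into $S^2$. So the theorem follows from Theorem~\ref{thm:plane} and the next lemma, in which the fundamental group is arbitrary.

\begin{lem}
Every round fold map of a closed manifold of dimension $2m+1 \geq 5$ into $S^2$ is homotopic to a round fold map with the same number of fold circles, all of index $m$.
\end{lem}

\begin{proof}
We use the following move from \cite[\S4, Fig.~10]{Sa}. Suppose that an embedded fold circle bounds a disk with no other singular values, and has index $i \leq m-1$ in the direction leaving the disk. Then a homotopy over a neighborhood of the disk replaces it by an embedded fold circle of absolute index $i+1$.

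Arrange the circles in order of index by Lemma~\ref{lem:order}. Unless all indices equal $m$, either the northernmost circle has index $< m$, or the southernmost one has index $> m$. In either case, the move applies at the corresponding pole. After an isotopy of $S^2$, we again have a round fold map, and the sum of the absolute indices has increased by one. As the number of circles does not change, this process terminates.
\end{proof}

\begin{rk}
Theorem~\ref{thm:no} shows that simple connectivity cannot be omitted from Theorems~\ref{thm:plane} and \ref{thm:sphere} in any odd dimension. We have not determined whether Theorem~\ref{thm:sphere} holds for the other homotopy classes of maps into $S^2$, nor exactly which manifolds that are not simply connected admit image simple maps.
\end{rk}

\end{document}
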